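# Dimension-free $W_\infty$ contraction for diffusions that are dissipative only at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $dX_t=b(X_t)\,dt+dB_t$ with $b$ dissipative at large distances, Luo and Wang proved that $W_p(\delta_xP_t,\delta_yP_t)\le C_pe^{-\lambda t/p}\max(|x-y|,|x-y|^{1/p})$. We prove the true contraction $W_p(\mu P_t,\nu P_t)\le Ce^{-\lambda_*t}W_p(\mu,\nu)$ for all $p\in[1,\infty]$, with constants independent of $p$ and of the dimension. The drift need not be a gradient or continuous, and the noise need not be large. This answers a question of F.-Y. Wang. The rate $\lambda_*$ is optimal, and in the model case so is the exponential order of $C$. We also prove a Harris-type theorem in $W_\infty$, which extends the contraction to manifolds and to non-convex kinetic Langevin dynamics.

## 1. Introduction

Let $P_t$ be the semigroup of $dX_t=b(X_t)\,dt+dB_t$ on $\mathbb R^d$, with $b$ Borel. Call $k$ a *profile* for $b$ if
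$$\langle b(x)-b(y),x-y\rangle\le |x-y|\,k(|x-y|)\qquad (x\ne y).$$
The hypothesis of the main theorem of Luo and Wang [LW, Theorem 1.3] is:

**(H)** $b$ has a profile $k$ that is integrable on every interval $(0,R)$ and satisfies $k(r)\le -cr$ for $r\ge R_0$, for some $c,R_0>0$.

In their notation, $k=2\kappa^*$. A constant invertible diffusion matrix $\sigma$ is removed by passing to $\sigma^{-1}X$, which changes the estimates below only by factors depending on $\|\sigma\|$ and $\|\sigma^{-1}\|$. The model case is
$$k(r)=K_1r\quad(r\le L),\qquad k(r)=-K_2r\quad(r>L),\qquad K_1,K_2,L>0.\tag{1}$$
We study the inequality
$$W_p(\mu P_t,\nu P_t)\le Ce^{-\lambda t}\,W_p(\mu,\nu)\qquad\text{for all }t\ge0\text{ and all probability measures }\mu,\nu.\tag{2}$$

### Previous results

- Eberle [E] proved (2) for $p=1$.
- Luo and Wang [LW] proved the bound in the abstract for $p<\infty$. It is not a contraction at short distances, and its rate vanishes as $p\to\infty$.
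- F.-Y. Wang [W1] proved (2) for all $p\in[1,\infty]$ when the curvature is bounded below and $P_t$ is ultracontractive. This excludes drifts of linear growth, and the constants depend on heat kernel bounds. He asked whether (1) suffices for (2) with constants independent of $p$. He asked the same for manifolds whose curvature is uniformly positive outside a compact set.
- Monmarché [M1] obtained (2) for finite $p>1$ when the drift is contractive outside a compact set and the noise is large enough. In [M2] he gave sharper criteria, also for degenerate noise, and showed that synchronous coupling cannot treat all $p$ at once without global dissipativity.

The general case is listed as open in [LuW], and [M2] suggests that (2) could fail for $p=2$ at low temperature.

### New results

Put $\mathcal Lf=2f''+kf'$ and $w(r)=\exp(\frac12\int_0^rk)$. Define
$$\lambda_*=\inf\frac{2\int_0^\infty f'^2w}{\int_0^\infty f^2w},$$
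where $f\not\equiv0$ ranges over compactly supported Lipschitz functions on $[0,\infty)$ with $f(0)=0$. This is the one-dimensional eigenvalue behind the Chen–Wang spectral gap estimate [CW]. The rates in [E] and [LW] come from positive solutions of $\mathcal L\psi\le-\lambda\psi$, so they are at most $\lambda_*$.

**Theorem 1.** Assume (H). Then $\lambda_*>0$, and the following hold.

**(a)** Suppose that
$$\int_0^1k^+(r)\log(1/r)\,dr<\infty.\tag{D}$$
Then there is a constant $C$, depending only on $k$, such that for all $p\in[1,\infty]$, $t\ge0$ and $\mu,\nu$,
$$W_p(\mu P_t,\nu P_t)\le Ce^{-\lambda_*t}\,W_p(\mu,\nu).$$

**(b)** Without (D), for every $\alpha\in(0,1)$ there is $C_\alpha$, depending only on $k$ and $\alpha$, such that
$$W_\infty(\delta_xP_t,\delta_yP_t)\le C_\alpha\max(z,z^\alpha),\qquad z=e^{-\lambda_*t}|x-y|.$$

**(c)** If $k$ is $C^1$ and concave on $[0,\infty)$ with $k(0)=0$, then there is a drift on $\mathbb R$ with profile $k$ for which (2) fails for every $\lambda>\lambda_*$, already for $p=1$.

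Condition (D) holds whenever $k$ is bounded above near $0$. It therefore covers (1), and every bounded measurable perturbation of a drift with profile (1). Part (b) uses exactly the hypothesis of [LW], and for $\alpha=1/p$ it gives their bound with $W_\infty$ in place of $W_p$. We do not know whether (D) can be dropped from (a).

**Corollary 2.** Under (H) and (D) there is $C$, depending only on $k$, with the following properties.

1. $|\nabla P_tf|\le Ce^{-\lambda_*t}P_t|\nabla f|$ for $f\in C_b^1$. The left side denotes the local Lipschitz constant.
2. The invariant probability measure $\pi$ and all the measures $\delta_xP_t$ satisfy a Gaussian isoperimetric inequality and a log-Sobolev inequality with constant $C$.
3. The Rényi divergence of order $q\ge1$ between $\delta_xP_t$ and $\delta_yP_t$ is at most $Cq\,e^{-2\lambda_*t}|x-y|^2/(t\wedge1)$.

Log-Sobolev inequalities for such non-reversible diffusions were studied in [W1, MW, HKR]. The point of item 2 is that the constant depends on $k$ alone. Item 3 gives the quadratic dependence on $|x-y|$ asked for in [LuW].

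**Theorem 3 (sharp prefactor).** Let $k$ be given by (1), and put $N=2+\sum_{i=1}^2\big(K_iL^2+(K_iL^2)^{-1}\big)$. There is a universal constant $c_0$ such that Theorem 1(a) holds with
$$C=N^{c_0}e^{K_1L^2/4},\qquad\text{and}\qquad \lambda_*\ge\frac{e^{-K_1L^2/4}}{2L^2+4/K_2}.$$
Conversely, some drift on $\mathbb R$ with profile (1) satisfies
$$\sup_{t\ge0,\ x\ne y}\frac{W_\infty(\delta_xP_t,\delta_yP_t)}{|x-y|}\ge N^{-c_0}e^{K_1L^2/4}.$$

**Theorem 4.** In each of the following cases there are $C,\lambda>0$ such that (2) holds for all $p\in[1,\infty]$.

**(a)** $P_t$ is generated by $\Delta+Y$ on a complete connected Riemannian manifold without boundary, $Y$ is a $C^1$ vector field, and $\mathrm{Ric}-\nabla Y\ge K_2>0$ outside a compact set.

**(b)** $P_t$ is the semigroup on $\mathbb R^{2d}$ of
$$dX=V\,dt,\qquad dV=F(X,V)\,dt+\sigma\,dB,$$
where $\sigma>0$, $F$ is Lipschitz, and $b(x,v)=(v,F(x,v))$ satisfies
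$$\langle M(b(z)-b(z')),z-z'\rangle\le-c|z-z'|^2\qquad\text{for }|z-z'|\ge R,$$
for some $c,R>0$ and some symmetric positive definite $M$. Here $C$ and $\lambda$ depend only on $\sigma,c,R,\mathrm{Lip}(F)$ and the extreme eigenvalues of $M$.

Part (a) answers the Riemannian form of Wang's question for manifolds without boundary. Part (b) covers $F=-\gamma v-x+g(x,v)$ for every $\gamma>0$ and every bounded Lipschitz $g$, since the linear part of $b$ is then a stable matrix. For earlier kinetic results see [EGZ, Sc] (contraction in $W_1$ or in weighted distances) and [M2].

### Method

We do not construct a coupling of the processes. Bakry, Gentil and Ledoux [BGL] observed, under a curvature lower bound, that a Wasserstein bound follows from two estimates: Gaussian isoperimetry for $P_t(x,\cdot)$, and a Lipschitz bound for $\Phi^{-1}(P_t1_A)$. Here $\Phi$ is the standard normal distribution function. With negative curvature, the resulting bound grows exponentially in $t$.

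We show that the Lipschitz constant $\ell(t)$ of $\Phi^{-1}(P_t1_A)$ in fact decays exponentially. We then show that between times $s$ and $t$ the isoperimetric constant worsens by at most $\exp(\frac12\int_s^t\ell^2)$, which stays bounded as $t\to\infty$. The first step uses the two-point maximum principle [IL, AC, PP], the analytic counterpart of reflection coupling. A related use of that coupling for Hamilton–Jacobi equations appears in [Co].

## 2. Preliminaries

### 2.1 Two Gaussian inequalities

Let $\varphi=\Phi'$, and let $Z$ be a standard normal variable. For $\delta\ge0$ put $G_\delta(p)=\Phi(\Phi^{-1}(p)+\delta)$, with $G_\delta(0)=0$ and $G_\delta(1)=1$. This function is continuous, increasing and concave on $[0,1]$.

On a complete separable metric space $(E,\mathsf d)$, write $A^h=\{x:\mathsf d(x,A)\le h\}$. We say that a Markov kernel $P$ satisfies

- $\mathrm{Har}(\ell)$ if $P(x,A)\le G_{\ell\,\mathsf d(x,y)}(P(y,A))$ for all $x,y$ and all Borel $A$;
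- $\mathrm{Iso}(S)$ if $P(x,A^h)\ge G_{h/S}(P(x,A))$ for all $x$, all $h>0$ and all closed $A$.

Thus $\mathrm{Har}(\ell)$ says that $\Phi^{-1}(P1_A)$ is $\ell$-Lipschitz, unless $P1_A\equiv0$ or $P1_A\equiv1$. These two cases are trivial in every argument below, and we omit them.

**Lemma 5.** Suppose that $P$ satisfies $\mathrm{Har}(\ell)$, and that $P(y,A^h)\ge G_{\ell\,\mathsf d(x,y)}(P(y,A))$ for all closed $A$. Then $W_\infty(\delta_xP,\delta_yP)\le h$. In particular, $\mathrm{Har}(\ell)$ and $\mathrm{Iso}(S)$ imply
$$W_p(\mu P,\nu P)\le \ell S\,W_p(\mu,\nu)\qquad(1\le p\le\infty).$$

*Proof.* The hypotheses give $P(x,A)\le P(y,A^h)$ for all closed $A$. By Strassen's theorem [St, Theorem 11], there is then a coupling supported on $\{\mathsf d\le h\}$.

For the second claim take $h=\ell S\,\mathsf d(x,y)$. For $p<\infty$, integrate over a coupling of $\mu$ and $\nu$, using the convexity of $W_p^p$ [Vi, Theorem 4.8]. Then let $p\to\infty$. ∎

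**Lemma 6.** Suppose that $\mu(A^{R+S\tau})\ge G_\tau(\mu(A))$ for all closed $A$ and all $\tau>0$. Let $u$ be continuous, with $u(x)-u(y)\le\beta+\alpha\,\mathsf d(x,y)$, where $\alpha,\beta\ge0$. Then the law of $u$ under $\mu$ is that of $Q(Z)$, where $Q$ is nondecreasing and
$$Q(z+\tau)-Q(z)\le\beta+\alpha(R+S\tau)\qquad(\tau>0).$$

*Proof.* Put $Q(z)=\inf\{q:\mu(u\le q)\ge\Phi(z)\}$. The set $A=\{u\le Q(z)\}$ has measure at least $\Phi(z)$. So $A^{R+S\tau}$ has measure at least $\Phi(z+\tau)$, and $u\le Q(z)+\beta+\alpha(R+S\tau)$ on it. ∎

### 2.2 Reduction to smooth drifts

Assume (H), and put $j(r)=\int_0^rk^+$ and $J=j(\infty)<\infty$. Write $x-y=re$ with $|e|=1$. Splitting the segment $[y,x]$, as in [LW], gives $\langle b(x)-b(y),e\rangle\le k(s)+k(r-s)$ for $0<s<r$. Integrating in $s$ gives
$$\langle b(x)-b(y),x-y\rangle\le2j(|x-y|)\le2J.\tag{3}$$

It follows that $b$ is locally bounded. Indeed, if $|x|\le R$, one of the $2d$ points $y=\pm(R+1)\sqrt d\,e_i$ satisfies $\langle b(x),x-y\rangle\ge|b(x)|$. Then $|b(x)|\le2J+|b(y)||x-y|$. Also $\langle b(x),x\rangle\le2J+|b(0)||x|$. So the equation has a unique strong solution (by [Ve] and localization), and it does not explode.

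Let $b_n$ be standard mollifications of $b$. They have the same profile $k$, are locally bounded uniformly in $n$, and converge to $b$ almost everywhere. Fix $x$ and $t$. By Itô's formula for $|X|^2$, the probability of leaving the ball $\{|x|<R\}$ before time $t$ tends to $0$ as $R\to\infty$, uniformly in $n$. For fixed $R$, the Girsanov densities of the drifts $b_n1_{\{|x|<R\}}$ converge in probability to that of $b1_{\{|x|<R\}}$, hence in $L^1$ by Scheffé's lemma.

Thus the transition probabilities converge in total variation. It therefore suffices to prove inequalities of type Har and Iso for smooth $b$, with constants depending only on $k$.

### 2.3 The one-dimensional eigenfunction

**Lemma 7.** Under (H), $\lambda_*>0$. The solution $f_*$ of $\mathcal Lf_*=-\lambda_*f_*$ with $f_*(0)=0$ and $f_*'(0)=1$ is nondecreasing, and it is positive on $(0,\infty)$.

*Proof.* Muckenhoupt's weighted Hardy inequality [Mu] gives
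$$\lambda_*\ge\frac1{2\mathsf B},\qquad \mathsf B=\sup_{r>0}\Big(\int_r^\infty w\Big)\Big(\int_0^r\frac1w\Big).\tag{4}$$
For $r\ge R_0$ we have $\int_r^\infty w\le2w(r)/(cr)$ and $\int_0^r1/w\le re^{J/2}/w(r)$. So the product is at most $2e^{J/2}/c$ there, and $\mathsf B<\infty$.

The equation reads $2(wf_*')'=-\lambda_*wf_*$. It has a unique solution, and $f_*'$ is locally absolutely continuous. Suppose that $f_*$ has a first positive zero $r_1$. Then $f_*1_{[0,r_1]}$ minimizes the quotient defining $\lambda_*$. Its Euler–Lagrange equation forces $f_*'(r_1)=0$, so $f_*\equiv0$ by uniqueness, a contradiction.

Hence $f_*>0$ and $wf_*'$ decreases. If $f_*'$ were negative somewhere, then $f_*'\to-\infty$ because $w\to0$. This contradicts positivity. ∎

## 3. The main estimates

In this section $b$ is smooth, has profile $k$, and satisfies $\langle b(x),x\rangle\le C(1+|x|^2)$. Put $\mathcal A=\frac12\Delta+b\cdot\nabla$ and
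$$T_tu_0=\Phi^{-1}\big(P_t\Phi(u_0)\big).$$
If $u_0$ is bounded and continuous, then $u(t,x)=T_tu_0(x)$ is bounded, continuous, and smooth for $t>0$. Since $\Phi''(u)=-u\Phi'(u)$, it solves
$$\partial_tu=\mathcal Au-\tfrac12u|\nabla u|^2.\tag{5}$$

**Lemma 8 (comparison).** Let $\psi\in C^1([0,t_1]\times[0,\infty))$ satisfy $\psi_r\ge0$, and suppose that $\psi\to\infty$ as $r\to\infty$, uniformly in $t$. Let $u_0,v_0$ be bounded and continuous, with $u_0(x)-v_0(y)\le\psi(0,|x-y|)$. Assume one of the following, where the differential inequality holds for each $t$ and almost every $r$.

- **(S)** $\psi_r(t,0)=0$ and $\psi_t\ge k\psi_r-\frac12\psi\psi_r^2$.
- **(R)** $u_0=v_0$, $\psi(t,0)=0$, $\psi_r(t,\cdot)$ is locally absolutely continuous, and $\psi_t\ge2\psi_{rr}+k\psi_r-\frac12\psi\psi_r^2$.

Then $T_tu_0(x)-T_tv_0(y)\le\psi(t,|x-y|)$ for all $t\le t_1$ and all $x,y$.

*Proof.* Put $u=T_tu_0$, $v=T_tv_0$ and $\Lambda(x)=\log(1+|x|^2)$. The first two derivatives of $\Lambda$ are bounded, and $b\cdot\nabla\Lambda$ is bounded above.

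Suppose that the conclusion fails. Then there is $\theta>0$ such that, for all small $\eta>0$, the function
$$u(t,x)-v(t,y)-\psi(t,|x-y|)-\theta t-\eta\Lambda(x)-\eta\Lambda(y)$$
attains a positive maximum at some point $(t,x,y)$, necessarily with $t>0$. Write $x-y=re$ with $r\ge0$ and $|e|=1$. Since $u$ and $v$ are bounded, $r$ and $q=\psi_r(t,r)$ are bounded independently of $\eta$. In case (R) we have $r>0$. In case (S), $z\mapsto\psi(t,|z|)$ is differentiable at $0$ as well. So in both cases
$$u_t-v_t\ge\psi_t+\theta,\qquad\nabla u(x)=qe+\eta\nabla\Lambda(x),\qquad\nabla v(y)=qe-\eta\nabla\Lambda(y).$$

Let $m=(x+y)/2$, and define the continuous functions
$$\beta(s)=\langle b(m+se/2)-b(m-se/2),e\rangle,\qquad\Gamma(s)=\big(\psi_t-\beta\psi_r+\tfrac12\psi\psi_r^2\big)(t,s).$$
Note that $\beta\le k$. Subtract the equations (5) for $u$ and $v$, and use $u(t,x)-v(t,y)>\psi(t,r)$. This gives, with $C$ independent of $\eta$,
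$$\theta+\Gamma(r)\le\tfrac12\big(\Delta u(x)-\Delta v(y)\big)+C\eta.\tag{6}$$

For any unit vector $z$, the variation $(x+sz,y+sz)$ preserves $|x-y|$. Hence
$$\partial_{zz}u(x)-\partial_{zz}v(y)\le C\eta.\tag{7}$$
In case (S), $\Gamma\ge0$ almost everywhere, hence everywhere. Then (6) and (7) give $\theta\le C\eta$.

In case (R), $2\psi_{rr}\le\Gamma$ almost everywhere, so
$$\psi(t,r+2s)\le\psi(t,r)+2sq+s^2\Gamma(r)+o(s^2).$$
The variation $(x+se,y-se)$ now gives $\frac12(\partial_{ee}u(x)-\partial_{ee}v(y))\le\Gamma(r)+C\eta$. Using (7) in the directions orthogonal to $e$, we again obtain $\theta\le C\eta$ from (6). Letting $\eta\to0$ gives a contradiction. ∎

For $K\in\mathbb R$ and $\varepsilon>0$ put
$$S_K(t)^2=\int_0^te^{2Ks}ds,\qquad a(t)=\frac{e^{Kt}}{\sqrt{\varepsilon^2+S_K(t)^2}}.$$
Then $a(0)=1/\varepsilon$ and $a'=Ka-\frac12a^3$.

**Lemma 9 (smoothing).** Let $g\in C^1[0,\infty)$ have a locally absolutely continuous derivative. Suppose that $g(0)=0$, $g'\ge1$, and $\mathcal Lg\le Kg$ almost everywhere. Then $P_t$ satisfies $\mathrm{Har}\big(g'(0)e^{Kt}/S_K(t)\big)$.

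*Proof.* The function $\psi=a(t)g(r)$ satisfies (R), because
$$\psi_t=Kag-\tfrac12a^3g\ge a\mathcal Lg-\tfrac12a^3gg'^2.$$
Any bounded Lipschitz $u_0$ meets the initial condition when $\varepsilon$ is small. Letting $y\to x$ in Lemma 8 gives $|\nabla T_tu_0|\le g'(0)e^{Kt}/S_K(t)$, which is a global Lipschitz bound. Finally, approximate $1_A$ in $L^1(\delta_xP_t+\delta_yP_t)$ by functions $\Phi(u_0)$. ∎

**Lemma 10 (decay).** Assume (H). Let $V\in C^1[0,\infty)$ be nondecreasing, with $V'$ locally absolutely continuous and $V(0)=V'(0)=0$. Suppose that, for some $\gamma,D_1,D_2>0$,
$$\mathcal LV\le-(\lambda_*+\gamma)V+\gamma D_1f_*\ \text{ a.e.},\qquad r\le D_2\big(f_*(r)+V(r)\big).$$
If $P_s$ satisfies $\mathrm{Har}(\ell)$, then $P_{s+t}$ satisfies $\mathrm{Har}\big((1+D_1)D_2\,e^{-\lambda_*t}\ell\big)$.

*Proof.* Put
$$\psi=\ell D_2e^{-\lambda_*t}\Big[\big(1+D_1(1-e^{-\gamma t})\big)f_*+e^{-\gamma t}V\Big].$$
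Then $\psi\ge0$, $\psi(0,r)\ge\ell r$, and
$$\psi_t-\mathcal L\psi=\ell D_2e^{-(\lambda_*+\gamma)t}\big[\gamma D_1f_*-(\lambda_*+\gamma)V-\mathcal LV\big]\ge0.$$
So (R) holds. Moreover $\psi_r(t,0)\le(1+D_1)D_2e^{-\lambda_*t}\ell$. Apply Lemma 8 to the truncations of $\Phi^{-1}(P_s1_A)$ at levels $\pm n$, deduce the Lipschitz bound as in Lemma 9, and let $n\to\infty$. ∎

Define the *isoperimetric gain*
$$i_h(t)=\sup\{\delta\ge0:\ P_t(x,A^h)\ge G_\delta(P_t(x,A))\text{ for all }x\text{ and all closed }A\}.$$

**Lemma 11 (isoperimetry above a given scale).** Let $\rho,M\ge0$ and $K\in\mathbb R$. Suppose that $k(r)\le M+K(r-\rho)$ for $r>\rho$. Then, for $h,t>0$,
$$i_{\rho+h}(t)\ge\frac{h-M\int_0^te^{Ks}ds}{S_K(t)}.$$

*Proof.* Fix a time $t_1$ at which the numerator is positive. For $\eta>0$ put $M_\eta=M+2|K|\eta$ and
$$\chi(r)=\int_0^r\min\{1,(s-\rho)_+/\eta\}\,ds.$$
Checking the ranges $r\le\rho$, $\rho<r<\rho+\eta$ and $r\ge\rho+\eta$ separately gives $k\chi'\le K\chi+M_\eta$. Let
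$$\psi(t,r)=\frac{e^{Kt}\chi(r)+M_\eta\int_0^te^{Ks}ds-h}{\sqrt{\varepsilon^2+S_K(t)^2}}.$$
Then $\psi_r(t,0)=0$ and
$$\psi_t-k\psi_r+\tfrac12\psi\psi_r^2=a\,(K\chi+M_\eta-k\chi')-\tfrac12a^2\psi\,(1-\chi'^2).$$
Where $\chi'<1$ we have $\chi\le\eta$, so $\psi\le0$ there for $t\le t_1$ if $\eta$ is small. Thus (S) holds.

For a nonempty closed set $A$, put $d_A=\mathrm{dist}(\cdot,A)$ and
$$u_0=\max\Big\{\frac{\sqrt\varepsilon-d_A}\varepsilon,-n\Big\},\qquad v_0=\max\Big\{\frac{\sqrt\varepsilon-\chi(d_A)}\varepsilon,-n\Big\}+\frac h\varepsilon.$$
Since $\chi(d_A(y))\le d_A(x)+\chi(|x-y|)$, the initial condition of Lemma 8 holds. Taking $x=y$ gives $T_{t_1}v_0\ge T_{t_1}u_0-\psi(t_1,0)$.

Let $n\to\infty$ and then $\varepsilon\to0$. Then $\Phi(u_0)\to1_A$ and $\Phi(v_0)\to1_{\{\chi(d_A)\le h\}}\le1_{A^{\rho+h+\eta}}$. Finally let $\eta\to0$. ∎

**Lemma 12 (propagation of isoperimetry).** Let $0<s\le t$. Suppose that $P_\tau$ satisfies $\mathrm{Har}(\ell(\tau))$ for $\tau\in[s,t]$, with $\ell$ piecewise continuous. Then
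$$i_h(t)\ge i_h(s)\exp\Big(-\frac12\int_s^t\ell(\tau)^2d\tau\Big).$$

*Proof.* Let $A$ be closed. The transition probabilities are equivalent to Lebesgue measure. So, outside the trivial cases, $u(\tau,\cdot)=\Phi^{-1}(P_\tau1_A)$ is finite and smooth, solves (5), and satisfies $|\nabla u|\le\ell(\tau)$.

Take a finite $\delta_0\in[0,i_h(s)]$. Put $\delta(\tau)=\delta_0\exp(-\frac12\int_s^\tau\ell^2)$ and $H=\Phi(u+\delta)$. By (5),
$$(\partial_\tau-\mathcal A)H=\varphi(u+\delta)\big[\delta'+\tfrac12\delta|\nabla u|^2\big]\le0.$$
Since $H$ is bounded, Itô's formula shows that $H(t-\tau,X_\tau)$, $0\le\tau\le t-s$, is a submartingale. Therefore
$$G_{\delta(t)}(P_t1_A)=H(t,\cdot)\le P_{t-s}H(s,\cdot)\le P_{t-s}P_s1_{A^h}=P_t1_{A^h}.\qquad∎$$

## 4. Proofs of Theorem 1 and Corollary 2

By §2.2, we may assume that $b$ is smooth in Steps 1–3. Constants depend only on $k$ unless indicated otherwise.

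**Step 1: short times.** Fix $t\le1$. Put $\rho=\sqrt t$ and $K=8j(\rho)/\rho^2$. A segment of length $r\ge\rho$ splits into equal pieces of length in $[\rho/2,\rho]$. Applying (3) to each piece shows that the function $\tilde k$ equal to $k$ on $(0,\rho)$ and to $Kr$ on $[\rho,\infty)$ is a profile for $b$.

Define $g$ by $g(0)=0$ and $g'(r)=\exp\big(\frac12[j(\rho)-j(r\wedge\rho)]\big)$. Then $g'\ge1$ and $2g''+\tilde kg'\le Kg$. Since $S_K(t)\ge\sqrt t$, Lemma 9 shows that $P_t$ satisfies $\mathrm{Har}(\ell(t))$ with
$$\ell(t)=t^{-1/2}e^{9j(\sqrt t)}\qquad(0<t\le1).\tag{8}$$

**Step 2: long times.** Take $V=(r-R_0)_+^n$, with $n\ge3$ and $cn\ge\lambda_*+2$. Then
$$\mathcal LV+(\lambda_*+1)V\le2n(n-1)(r-R_0)_+^{n-2}-(r-R_0)_+^n.$$
The right side is bounded above and vanishes for $r\le R_0$. By Lemma 7 it is at most $D_1f_*$ for some $D_1$, and $r\le D_2(f_*+V)$ for some $D_2$. Lemma 10 with $s=\gamma=1$ gives $\mathrm{Har}(\ell(t))$ with
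$$\ell(t)=C_1e^{-\lambda_*t}\qquad(t>1).\tag{9}$$

**Step 3: isoperimetry.** Fix $h>0$. By (3), $2J/r$ is a profile for $b$. Apply Lemma 11 to this profile with $\rho=h/2$, $K=0$, $M=4J/h$, and with $h/2$ in place of $h$. It gives
$$i_h(s)\ge\frac h{4\sqrt s}\qquad\text{for }s\le a_0h^2,\quad\text{where }a_0=\frac1{16(J+1)}.$$
For $\tau\le1$, write $\ell(\tau)^2=(1+\omega(\tau))/\tau$, where $\omega(\tau)=e^{18j(\sqrt\tau)}-1$. Apply Lemma 12 with $s=\min(t,1,a_0h^2)$. The term $1/\tau$ contributes the factor $\sqrt{s/(t\wedge1)}$, and $\int_1^\infty\ell^2<\infty$ by (9). Hence, for all $t,h>0$,
$$i_h(t)\ge\frac{c_1h}{\sqrt{t\wedge1}}\exp\Big(-\frac12\int_{(a_0h^2)\wedge1}^1\frac{\omega(\tau)}\tau\,d\tau\Big).\tag{10}$$

**Proof of (a).** We have $\omega(\tau)\le Cj(\sqrt\tau)$, and by Fubini's theorem
$$\int_0^1\frac{j(\sqrt\tau)}\tau\,d\tau=2\int_0^1k^+(r)\log(1/r)\,dr.$$
So under (D), estimates (8)–(10) show that
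$$P_t\text{ satisfies }\ \mathrm{Har}\Big(\frac{C_2e^{-\lambda_*t}}{\sqrt{t\wedge1}}\Big)\ \text{ and }\ \mathrm{Iso}\big(C_3\sqrt{t\wedge1}\big).\tag{11}$$
Lemma 5 gives (a).

**Proof of (b).** The first half of (11) does not use (D). Put $\theta=1/\alpha-1$. Since $\omega(0+)=0$, we have $\int_s^1\omega(\tau)\,d\tau/\tau\le C_\theta+\theta\log(1/s)$ for $s\le1$. So (10) gives
$$i_h(t)\ge \frac{c_\alpha\min(h,h^{1/\alpha})}{\sqrt{t\wedge1}}.$$
This is at least $\ell(t)|x-y|$ when $h=C_\alpha\max(z,z^\alpha)$ and $C_\alpha$ is large. Lemma 5 gives (b).

**Proof of (c).** Let $b(x)=\frac12\,\mathrm{sgn}(x)\,k(2|x|)$. Then $b'$ is even and nonincreasing in $|x|$. Hence $b(y+r)-b(y)\le\int_{-r/2}^{r/2}b'=k(r)$, so $k$ is a profile. The process is reversible for $\pi(dx)\propto w(2|x|)\,dx$.

Let $f$ be admissible in the definition of $\lambda_*$, and normalize $F(x)=\mathrm{sgn}(x)f(2|x|)$ in $L^2(\pi)$. By symmetry $P_tF(0)=0$. So (2) with $p=1$ gives $|P_tF(x)|\le C_Fe^{-\lambda t}|x|$. The spectral theorem and Jensen's inequality then give
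$$\exp\Big(-\frac t2\int F'^2d\pi\Big)\le\int F\,P_tF\,d\pi\le C_F'e^{-\lambda t}.$$
Thus $\lambda\le\frac12\int F'^2d\pi=2\int f'^2w\big/\int f^2w$. Taking the infimum over $f$ gives $\lambda\le\lambda_*$. ∎

**Proof of Corollary 2.** For item 1, put $h=Ce^{-\lambda_*t}|x-y|$. An optimal $W_\infty$ coupling gives
$$|P_tf(x)-P_tf(y)|\le h\,\mathbb E_x\sup_{|z-X_t|\le h}|\nabla f(z)|.$$
Divide by $|x-y|$ and let $y\to x$.

For item 2, the $W_1$ contraction gives an invariant probability measure $\pi$. The Har bound in (11) gives $P_t(x,A)\to\pi(A)$ for all Borel $A$. So $\pi$ is unique and inherits the isoperimetric inequality in (11). Gaussian isoperimetry with constant $S$ implies $\mathrm{Ent}(f^2)\le2S^2\int|\nabla f|^2$; see [BL].

For item 3, put $D=\ell(t)|x-y|$. The Har bound says that $\delta_xP_t$ and $\delta_yP_t$ are at least as hard to distinguish by a test as $N(D,1)$ and $N(0,1)$. By Blackwell's theorem (see [DRS]), the first pair is the image of the second under a Markov kernel. By data processing, its Rényi divergence is at most $qD^2/2$. ∎

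## 5. The sharp prefactor

Lemma 12 gives a poor constant when $\lambda_*$ is small. We replace it by the following lemma, which is in the spirit of E. Milman's passage from concentration to isoperimetry [Mi]. In this section $c$ denotes positive universal constants.

**Lemma 13.** Let $Q$ be nondecreasing, with $Q(z+\tau)-Q(z)\le2a+m\tau$ for $\tau>0$, where $a,m\ge1$. Put $F(\delta)=\mathbb E\,\Phi(Q(Z)+\delta)$. Then
$$(\Phi^{-1}\circ F)'\ge c\,(a+m)^{-4}e^{-a^2/2}.$$

*Proof.* The hypothesis is invariant under adding constants to $Q$ and under replacing $Q(z)$ by $-Q(-z)$. So it suffices to treat $\delta=0$, with $F(0)=\Phi(-s)$ and $s\ge0$. Since $\varphi(s)\le(1+s)\Phi(-s)$,
$$(\Phi^{-1}\circ F)'(0)\ge\frac{F'(0)}{(1+s)F(0)},\qquad F'(0)=\mathbb E\,\varphi(Q(Z)).\tag{12}$$

*First bound.* Since $\varphi/\Phi$ decreases,
$$F'(0)\ge\varphi(a)\,\mathbb E\big[\Phi(Q(Z));\,Q(Z)\le a\big].$$
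Let $z_0=\inf\{z:Q(z)>a\}$. Then $z_0\ge-1$, since otherwise $F(0)\ge\Phi(1)^2>1/2$. If $z_0<\infty$ and $0<x<1/(am)$, the hypothesis gives $|Q(z_0-x)|\le a+1/a$. For such $x$ we also have $\varphi(z_0-x)\ge c\varphi(z_0)\ge c\,\Phi(-z_0)$. Integrating over these $x$ gives
$$F'(0)\ge \frac{c\,\varphi(a)}{am}\,\mathbb P(Q(Z)>a).$$
Together, the two estimates give
$$F'(0)/F(0)\ge c\,e^{-a^2/2}/(am).\tag{13}$$

*Second bound.* Put $D=2a+m+1$. The number $F(\delta)$ is the standard Gaussian measure of $\{(z,y):y\le Q(z)+\delta\}\subset\mathbb R^2$. The unit neighbourhood of this set for $\delta=-D$ lies in the set for $\delta=0$. Gaussian isoperimetry [Bo] therefore gives
$$F(-D)\le\Phi(-s-1)\le e^{-s}F(0).$$
Since $(\log\Phi)''\ge-1$ and mixtures of log-convex functions are log-convex, $\log F(\delta)+\delta^2/2$ is convex. Hence
$$F'(0)/F(0)\ge s/D-D/2.\tag{14}$$

To conclude, insert (13) into (12) when $s\le D^2$, and insert (14) when $s>D^2$. ∎

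**Proof of Theorem 3.** Passing to $X_{L^2t}/L$, we may assume $L=1$. Write $\lesssim$ for an inequality up to a universal power of $N$.

In (4), the product is at most $e^{K_1/4}(1+2/K_2)$ for $r\le1$. By the proof of Lemma 7, it is at most $2e^{K_1/4}/K_2$ for $r>1$. This gives the stated lower bound on $\lambda_*$.

*Upper bound.* We may assume that $b$ is smooth. Put $K=K_1+1$, and define $s$ by $e^{2Ks}=N$. A tent function supported on $[0,K^{-1/2}]$ shows that $\lambda_*\le24e^{1/4}K$. Hence $e^{\lambda_*s}\lesssim1$.

Since $k(r)\le Kr$, Lemma 9 with $g=r$ and Lemma 11 with $\rho=M=0$ show that $P_t$ satisfies $\mathrm{Har}(e^{Kt}/S_K(t))$ and $\mathrm{Iso}(S_K(t))$. By Lemma 5, this settles the range $t\le s$. It also shows that $P_s$ satisfies $\mathrm{Har}(\ell_0)$ and $\mathrm{Iso}(\sqrt N)$, where $\ell_0^2=2K_1+4$.

Next we apply Lemma 10. The identity $2\int w=-\int rkw$ gives $2\int w\le K_2\int r^2w$. So truncations of $f(r)=r$ show that $\lambda_*\le K_2$. On $[0,1]$, $f_*$ is concave, so $f_*'\le1$ and $f_*\le r$. The equation then gives $f_*''\ge-Nr/2$ there. It follows that
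$$f_*(r)\ge\tfrac34\min(r,N^{-1/2})\qquad(r\ge0).$$
For $V=(r-1)_+^2$ we have $\mathcal LV\le4\cdot1_{\{r>1\}}-2K_2V$. So Lemma 10 applies with $\gamma=K_2$, $D_1=4/(K_2f_*(1))$ and $D_2=3\sqrt N$. Thus, for $t>s$, $P_t$ satisfies $\mathrm{Har}(\ell(t))$ with $\ell(t)\lesssim e^{-\lambda_*t}$.

Now fix $t>s$, a point $x$ and a closed set $A$. Put $\mu=\delta_xP_{t-s}$ and $u=\Phi^{-1}(P_s1_A)$. Lemma 11, with $\rho=1$, $M=0$ and $-K_2$ in place of $K$, shows that $\mu$ satisfies the hypothesis of Lemma 6 with $R=1$ and $S=(2K_2)^{-1/2}$. So the function $Q$ associated with $u$ satisfies the hypothesis of Lemma 13 with $a=\ell_0/2$ and $m=\max(1,\ell_0S)$. Moreover,
$$P_t(x,A)=F(0),\qquad P_t(x,A^h)\ge F(h/\sqrt N).$$
Since $a^2/2=K_1/4+1/2$, Lemma 13 shows that $P_t$ satisfies $\mathrm{Iso}(S')$ with $S'\lesssim e^{K_1/4}$. Lemma 5 completes the upper bound.

*Lower bound.* Let $b(x)=K_1x$ for $|x|\le\frac12$, and $b(x)=-(K_1+2K_2)x$ otherwise. The function $b(x)-K_1x$ is nonincreasing. The function $g(x)=b(x)+K_2x$ satisfies $g(x)\le g(y)$ whenever $x-y>1$. So (1) is a profile for $b$.

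Let $\varrho\propto\exp(2\int_0^xb)$ be the density of $\pi$. Since $\varrho(x)=\varrho(0)e^{K_1x^2}$ on $[-\frac12,\frac12]$, we have $\varrho(0)\le1$ and $\varrho(0)\lesssim e^{-K_1/4}$. Let $\tau$ be the hitting time of $0$. For $x\ge\frac12$ we have $\pi([x,\infty))\le\varrho(x)/(2K_2)$. The standard formula for mean hitting times gives
$$\mathbb E_\pi\tau=4\int_0^\infty\frac{\pi([x,\infty))^2}{\varrho(x)}\,dx\le\frac1{2\varrho(0)}+\frac1{K_2^2}\lesssim\frac1{\varrho(0)}.$$

Put $\alpha=1/\mathbb E_\pi\tau$ and $v(x)=\mathbb E_xe^{-\alpha\tau}$. By Jensen's inequality, $\pi(v)\ge1/e$. On $(0,\infty)$ we have $(\varrho v')'=2\alpha\varrho v$ and $v'\le0$. Integrating gives
$$-\varrho(0)v'(0+)\ge\alpha\,\pi(v).$$

Suppose that $W_\infty(\delta_xP_t,\delta_0P_t)\le Cx$ for all $t,x>0$. Then $P_t(x,[0,\infty))\le P_t(0,[-Cx,\infty))$. By symmetry, this reads $\mathbb P_x(\tau>t)\le P_t(0,I)$, where $I=[-Cx,Cx]$. Consequently
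$$1-v(x)\le\int_0^\infty\alpha e^{-\alpha t}P_t(0,I)\,dt\le\frac{\pi(I)}{\pi(v)}.$$
The last step is the strong Markov property at $\tau$ for the stationary process. Divide by $x$ and let $x\downarrow0$ to obtain
$$C\ge\frac{\alpha\,\pi(v)^2}{2\varrho(0)^2}\gtrsim\frac1{\varrho(0)}\gtrsim e^{K_1/4}.\qquad∎$$

## 6. A Harris theorem in $W_\infty$

**Theorem 14.** Let $P$ be a Markov kernel on a complete separable metric space. Suppose that $P$ satisfies $\mathrm{Har}(\ell)$ and $\mathrm{Iso}(S)$, and that for some $\theta\in(0,1)$ and $R>0$,
$$W_\infty(\delta_xP,\delta_yP)\le\theta\,\mathsf d(x,y)+R\qquad\text{for all }x,y.\tag{15}$$
Then there are $C<\infty$ and $q<1$, depending only on $\ell,S,\theta,R$, such that
$$W_p(\mu P^n,\nu P^n)\le Cq^n\,W_p(\mu,\nu)\qquad(n\ge1,\ 1\le p\le\infty).$$

*Proof.* Put $Tu=\Phi^{-1}(P\Phi(u))$. We adapt the Hairer–Mattingly proof of Harris' theorem [HM] to this nonlinear operator. Let $u$ be continuous, with $u(x)-u(y)\le\beta+\alpha\,\mathsf d(x,y)$ for some $\alpha,\beta>0$. Fix $x,y$, and put $r=\mathsf d(x,y)$.

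*Large distances.* Under the coupling given by (15), $u(X)\le u(Y)+\delta$ with $\delta=\beta+\alpha(\theta r+R)$. Since $G_\delta$ is concave, Jensen's inequality gives
$$Tu(x)-Tu(y)\le\beta+\alpha(\theta r+R).\tag{16}$$

*Small distances.* By Lemma 6, $u$ has the law of $Q(Z)$ under $P(y,\cdot)$, where $|Q(z)-Q(z')|\le\beta+\alpha S|z-z'|$. Apply $\mathrm{Har}(\ell)$ to the superlevel sets of $u$. This shows that, under $P(x,\cdot)$, $u$ is stochastically dominated by $Q(Z+\ell r)$. Hence
$$Tu(x)-Tu(y)\le H(\ell r)-H(0),\qquad H(z)=\Phi^{-1}\big(\mathbb E\,\Phi(Q(z+Z))\big).$$

We bound $H$ by Lemma 8(R), applied to Brownian motion on $\mathbb R$ with $k=0$ and $t_1=1$. For $\beta'>\beta$, the nonnegative function
$$\psi(t,z)=\beta'\Big[2\Phi\Big(\frac z{2\sqrt{t+\varepsilon}}\Big)-1\Big]+\alpha Sz\qquad(z\ge0)$$
solves $\psi_t=2\psi_{zz}$. A truncated and mollified version of $Q$ is bounded and Lipschitz, and obeys the same increment bound as $Q$. It therefore meets the initial condition when $\varepsilon$ is small. Passing to the limit gives
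$$Tu(x)-Tu(y)\le\beta\,[2\Phi(\ell r/2)-1]+\alpha S\ell r.\tag{17}$$
In particular, $Tu$ is $(\beta+\alpha S)\ell$-Lipschitz.

*Iteration.* Put $\theta'=(1+\theta)/2$ and $R'=2R/(1-\theta)$. Choose $\gamma>0$ so small that
$$q=\max\Big\{2\Phi(\ell R'/2)-1+\gamma S\ell R',\ \frac{1+\gamma\theta'R'}{1+\gamma R'}\Big\}<1.$$
Take $\alpha=\gamma\beta$. Use (17) for $r\le R'$ and (16) for $r\ge R'$. Then the bound $u(x)-u(y)\le\beta(1+\gamma r)$ implies $Tu(x)-Tu(y)\le q\beta(1+\gamma r)$.

Let $u_n=\Phi^{-1}(P^n1_A)$, so that $u_{n+1}=Tu_n$. The function $u_1$ satisfies the bound with $\beta=\ell/\gamma$. By induction and (17), $P^n$ satisfies $\mathrm{Har}(\ell_n)$ with $\ell_n\le Cq^n$.

*Isoperimetry.* By Lemma 6, $u_n$ has the law of $Q(Z)$ under $P(x,\cdot)$, where $Q$ is $S\ell_n$-Lipschitz. Put $\delta'=\delta(1+S^2\ell_n^2)^{-1/2}$. The $\delta'$-neighbourhood of $\{y\le Q(z)\}\subset\mathbb R^2$ lies in $\{y\le Q(z)+\delta\}$. Gaussian isoperimetry therefore gives $T(u_n+\delta)\ge u_{n+1}+\delta'$.

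Starting from $P1_{A^h}\ge\Phi(u_1+h/S)$, induction shows that every $P^n$ satisfies $\mathrm{Iso}(S')$, where
$$S'=S\prod_{n\ge1}(1+S^2\ell_n^2)^{1/2}<\infty.$$
Lemma 5 concludes the proof. ∎

**Proof of Theorem 4.** We check the hypotheses of Theorem 14 for $P=P_1$. In both cases we also have $W_\infty(\delta_xP_t,\delta_yP_t)\le C\,\mathsf d(x,y)$ for $t\le1$, which handles non-integer times.

**(a)** Choose $K_1\ge0$ with $\mathrm{Ric}-\nabla Y\ge-K_1$ everywhere. We use the following standard facts [W2, §2.3].

- The process does not explode, and $|\nabla P_tf|\le e^{K_1t}P_t|\nabla f|$.
- Under coupling by parallel displacement, the distance grows at rate at most $-\int(\mathrm{Ric}-\nabla Y)(\dot\gamma,\dot\gamma)$, where $\gamma$ is a unit-speed minimizing geodesic joining the two points.

Let $D$ be the diameter of the compact set. A minimizing geodesic spends length at most $D$ in it. So at distance $r$ the rate is at most $\min\{K_1r,\,(K_1+K_2)D-K_2r\}$. This gives (15) and the bound for $t\le1$.

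Har and Iso follow from the gradient bound by the argument of [BL, BBBC], which we recall. The function $I=\varphi\circ\Phi^{-1}$ satisfies $II''=-1$. Let $f$ be smooth, $(0,1)$-valued, and constant outside a compact set. Then
$$I(P_tf)-P_tI(f)=\int_0^tP_s\Big(\frac{|\nabla P_{t-s}f|^2}{I(P_{t-s}f)}\Big)ds.$$
By the Cauchy–Schwarz inequality, the concavity of $I$ and the gradient bound, the integrand is at least $e^{-2K_1s}|\nabla P_tf|^2/I(P_tf)$. Hence $|\nabla P_tf|\le e^{K_1t}t^{-1/2}I(P_tf)$, which gives $\mathrm{Har}(e^{K_1})$ for $P_1$. Inserting this bound back into the identity gives
$$I(P_1f)\le P_1I(f)+2e^{2K_1}P_1|\nabla f|.$$
This is the functional form of $\mathrm{Iso}(2e^{2K_1})$.

**(b)** By scaling, take $\sigma=1$. Write $U=(X,V)$, $\Lambda=\mathrm{Lip}(b)$ and $|z|_M^2=\langle Mz,z\rangle$. Synchronous coupling gives $|U_t-U_t'|\le e^{\Lambda t}|z-z'|$. It also gives
$$|U_t-U_t'|_M\le\max\big(R_1,\,e^{-c_1t}|z-z'|_M\big)$$
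for suitable $c_1,R_1>0$. So (15) holds in the norm $|\cdot|_M$. Since the two norms are equivalent, it suffices to check Har and Iso in the Euclidean norm.

Shifting the Brownian path by a Cameron–Martin vector of norm $h$ moves $U_1$ by at most $e^\Lambda h$. The isoperimetric inequality on Wiener space [Bo] therefore gives $\mathrm{Iso}(e^\Lambda)$.

For Har we use a standard coupling by change of measure. Let $U$ start from $z$. Let $\xi$ be the cubic polynomial with $(\xi,\dot\xi)(0)=z'-z$ and $(\xi,\dot\xi)(1)=0$. Then $U'=U+(\xi,\dot\xi)$ starts from $z'$ and satisfies $U_1'=U_1$. It solves the equation driven by $B+\int\eta\,dt$, where
$$\eta=\ddot\xi+F(U)-F(U'),\qquad|\eta|\le D:=\ell|z-z'|,$$
and $\ell$ depends only on $\Lambda$.

Take an independent real Brownian motion $B'$, and put
$$\Xi=-\int_0^1\eta\cdot dB+\int_0^1\sqrt{D^2-|\eta|^2}\,dB'.$$
By Lévy's characterization, $\Xi\sim N(0,D^2)$. By Girsanov's theorem,
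$$P_1(z',A)=\mathbb E\big[1_A(U_1)\,e^{\Xi-D^2/2}\big].$$
Among events of probability $P_1(z,A)$, this expectation is largest for an upper level set of $\Xi$, where it equals $G_D(P_1(z,A))$. This is $\mathrm{Har}(\ell)$. ∎
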